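\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[A short proof of quantitative weighted estimates]
{A short proof of the quantitative weighted estimates for the
Littlewood-Paley square function and Marcinkiewicz multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lerner's $L^p(w)$ estimates for the lacunary
Littlewood-Paley square function and for Marcinkiewicz multipliers, by
averaging Haar series. An explicit example supplies the lower bounds and
shows that his upper bounds are sharp for every $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}
Let $1<p<\infty$. A weight $w$ on $\R$ belongs to $A_p$ when
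$$[w]_{A_p}=\sup_I\,\av{w}_I\av{w^{1-p'}}_I^{p-1}$$
is finite; here $I$ runs over the bounded intervals and $\av{\cdot}_I$
denotes the average over $I$. We write $\|T\|_{p,w}$ for the norm of an
operator $T$ on $L^p(w)$, and $\lesssim$ for an inequality up to a factor
depending only on $p$. For the Hilbert transform $H$, S. Petermichl
\cite{P} proved that
\begin{equation}\label{pet}
\|H\|_{p,w}\lesssim [w]_{A_p}^{\max(1,\frac1{p-1})}.
\end{equation}

This note concerns two rougher operators. Put
$\Delta_k=\{\xi:2^k\le|\xi|<2^{k+1}\}$, $k\in\Z$. Let $T_m$ be the Fourier
multiplier with symbol $m$, and let
$$S_{\Delta_k}=T_{\chi_{\Delta_k}},\qquad
Sf=\Big(\sum_{k\in\Z}|S_{\Delta_k}f|^2\Big)^{1/2}.$$
Denoting by $V$ the total variation over $\R$, we call $m$ a Marcinkiewicz
symbol if $\|m\|_{\rm Mar}=\sup_kV(m\chi_{\Delta_k})<\infty$. This covers
the classical condition that $m$ and $\int_{\Delta_k}|m'|$ be bounded.
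D. Kurtz \cite{K} showed that $S$ and $T_m$ act boundedly on $L^p(w)$ for
$w\in A_p$, and A. Lerner \cite{L} quantified this as follows.

\begin{theorem}[Lerner]\label{lp}
The optimal exponent $\alpha_p$ in the estimate
$\|S\|_{p,w}\le C_p[w]_{A_p}^{\alpha_p}$ satisfies
$$\max\Big(1,\frac{3}{2(p-1)}\Big)\le\alpha_p\le
\frac1{2(p-1)}+\max\Big(1,\frac1{p-1}\Big).$$
Thus $\alpha_p=\frac3{2(p-1)}$ when $1<p\le2$.
\end{theorem}

\begin{theorem}[Lerner]\label{mm}
The optimal exponent $\beta_p$ for which
$\|T_m\|_{p,w}\le C_{p,m}[w]_{A_p}^{\beta_p}$ holds for all Marcinkiewicz
symbols satisfies
$$\frac32\max\Big(1,\frac1{p-1}\Big)\le\beta_p\le
\frac{p'}2+\max\Big(1,\frac1{p-1}\Big).$$
\end{theorem}

The proof in \cite{L} passes through a smooth square function. It uses a
Calder\'on reproducing formula, M. Wilson's theorem on sums of smooth
atoms, the three lattice theorem, averaged weights, two-weight bounds for
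the maximal function and the maximal Hilbert transform, and extrapolation.
Another route to the upper bound for $\alpha_p$ is the sparse domination
of $S$ obtained in \cite{BCD} from a multi-frequency decomposition.

We use none of these tools. By an elementary argument we show that
\begin{align}
\|S\|_{p,w}&\lesssim [w]_{A_p}^{\frac1{2(p-1)}}\|H\|_{p,w},\label{mainS}\\
\|T_m\|_{p,w}&\lesssim \|m\|_{\rm Mar}[w]_{A_p}^{p'/2}\|H\|_{p,w}.\label{mainT}
\end{align}
Inserting (\ref{pet}) gives both upper bounds. The point is that a sum of
multipliers supported in the sets $\Delta_k$ is \emph{exactly} an average
of Haar series over translated dyadic grids. After Fubini's theorem, the
Haar square function involves nothing but translations by less than
$2^{-k}$. Such a translation multiplies a symbol on $\Delta_k$ by a
harmless smooth factor, so the weight never has to be modified.

The closest earlier argument is J. Bourgain's proof \cite{B2} of the
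unweighted bound $\|S\|_{L^p\to L^p}\le C(p-1)^{-3/2}$, $1<p\le2$. It
combines the Chang-Wilson-Wolff inequality \cite{CWW}, translated dyadic
systems \cite{B1} and vector-valued inequalities; see the account in
\cite{Ba}. Ours is a weighted version of that scheme. Averaging over
dyadic grids is also a familiar way to prove multiplier theorems in UMD
spaces \cite{B1,HNVW}. From \cite{L} we keep the plan of dualizing and of
paying the factor $[w]_{A_p}^{1/2}$ once for $S$ and twice for $T_m$.
Lemmas \ref{bv} and \ref{haar} below are classical, the second being due
to Wilson (see \cite{W}); we prove both in full.

In \cite{L} the lower bounds are deduced from the unweighted asymptotics
of Bourgain \cite{B2} and of T. Tao and J. Wright \cite{TW}, through a
principle of T. Luque, C. P\'erez and E. Rela \cite{LPR}. A reader content
with that deduction may stop after Section 4. We replace it by a single
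example, which gives more.

\begin{theorem}\label{sharp}
For every $1<p<\infty$, the upper bounds for $\alpha_p$ and $\beta_p$ in
Theorems \ref{lp} and \ref{mm} are equalities.
\end{theorem}

Section 2 collects standard facts, and Section 3 contains the two lemmas
on Haar series. The upper bounds are derived in Section 4 and the lower
bounds in Section 5. Section 6 comments on $A_\infty$ constants and on the
conjectures of \cite{L}.

\section{Preliminaries}
\subsection{Weights}
For $w\in A_p$ put $\sigma=w^{1-p'}$. Then
$[\sigma]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$, and $L^{p'}(\sigma)$ is the dual
of $L^p(w)$ under the unweighted pairing. Schwartz functions are dense in
both spaces, so it suffices to prove norm estimates for them.

If $K$ is an interval and $G\subset K$, H\"older's inequality gives
$(|G|/|K|)^p\le[w]_{A_p}w(G)/w(K)$. Taking $G=K\setminus F$, we get
\begin{equation}\label{half}
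F\subset K,\ \ |F|\le\tfrac12|K|\quad\Longrightarrow\quad
w(F)\le(1-\eta)w(K),
\end{equation}
where $\eta=2^{-p}[w]_{A_p}^{-1}$.

\subsection{Symbols of bounded variation}
Let $\mathscr V$ be the set of sequences $\mu=(\mu_k)_{k\in\Z}$, with
finitely many non-zero terms, such that $\mu_k$ vanishes outside $\Delta_k$
and $V(\mu_k)\le1$. We shall use the Marcinkiewicz-Zygmund theorem
\cite{MZ}: a bounded linear operator on $L^p(w)$ acts on $L^p(w;\ell^2)$
with the same norm.

\begin{lemma}\label{bv}
For $w\in A_p$, $\mu\in\mathscr V$ and Schwartz functions $f_k$,
$$\Big\|\Big(\sum_k|T_{\mu_k}f_k|^2\Big)^{1/2}\Big\|_{L^p(w)}\le
\|H\|_{p,w}\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_{L^p(w)}.$$
\end{lemma}

\begin{proof}
We have $\mu_k(\xi)=\frac12\int{\rm sgn}(\xi-t)\,d\mu_k(t)$ almost
everywhere. The multiplier with symbol ${\rm sgn}(\xi-t)$ is
$i\mathcal M_tH\mathcal M_{-t}$, where
$\mathcal M_tf(x)=e^{2\pi itx}f(x)$. Hence, for any probability measure
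$P_k\ge|d\mu_k|$,
$$|T_{\mu_k}f_k|\le\int|H\mathcal M_{-t}f_k|\,dP_k(t).$$
By Minkowski's inequality for the product of the measures $P_k$, it is
enough to bound
$\|(\sum_k|H\mathcal M_{-t_k}f_k|^2)^{1/2}\|_{L^p(w)}$ for fixed $t_k$.
The Marcinkiewicz-Zygmund theorem does this.
\end{proof}

\section{Two lemmas on Haar series}
Let $h=\chi_{[0,1/2)}-\chi_{[1/2,1)}$, and for $I=[a,a+\ell)$ let
$h_I(x)=h((x-a)/\ell)$. By a Haar series we mean a sum $g=\sum_Ic_Ih_I$
over a translate of the standard dyadic grid, in which only finitely many
lengths $|I|$ occur. Its square function is
$s(g)=(\sum_I|c_I|^2\chi_I)^{1/2}$.

\begin{lemma}\label{haar}
For $w\in A_p$ and every Haar series $g$,
$$\|g\|_{L^p(w)}\lesssim[w]_{A_p}^{1/2}\|s(g)\|_{L^p(w)}.$$
\end{lemma}

\begin{proof}
We use the exponential supermartingale from \cite{CWW}. All intervals
below belong to the grid. Treating separately each interval of the largest
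length, and the real and imaginary parts, we may assume that the sum is
finite and real. Put $g_K=\av{g}_K$ and $g^*(x)=\sup_{K\ni x}|g_K|$. The
averages of $g$ over the halves $K_\pm$ of $K$ are $g_K\pm c_K$. The
function $g^*$ is bounded, has compact support and dominates $|g|$.

Let $n$ be the least integer with $(1-\eta)^n\le\frac12 3^{-p}$, and define
$\gamma\in(0,1)$ by $e^{1/(2\gamma^2)}=2\cdot4^n$. Then
$\gamma^{-2}\lesssim n\lesssim[w]_{A_p}$. Given $\lambda>0$ and a maximal
interval $J$ with $|g_J|>\lambda$, we claim that
\begin{equation}\label{good}
E=\{x\in J:g^*>3\lambda,\ s(g)\le\gamma\lambda\}
\quad\text{satisfies}\quad w(E)\le(1-\eta)^nw(J).
\end{equation}

We may suppose $E\ne\emptyset$. Then the coefficient of the parent of $J$
is at most $\lambda$ in modulus, so $|g_J|\le2\lambda$. With
$t=1/(\gamma^2\lambda)$, define for $K\subseteq J$
$$Z_K=\cosh\big(t(g_K-g_J)\big)
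\exp\Big(-\frac{t^2}2\sum_{K\subsetneq I\subseteq J}c_I^2\Big).$$
Since $\cosh x\le e^{x^2/2}$,
$$Z_{K_+}+Z_{K_-}=2Z_K\cosh(tc_K)e^{-t^2c_K^2/2}\le2Z_K.$$
Consequently $\sum Z_{K'}|K'|\le Z_K|K|$ for any pairwise disjoint
intervals $K'\subseteq K$.

Let $\Omega_j$ be the union of all $K\subseteq J$ with $Z_K\ge4^j$; thus
$\Omega_0=J$. A maximal such $K$ has $Z_K\le2\cdot4^j$, and therefore
$|\Omega_{j+1}\cap K|\le|K|/2$. By (\ref{half}),
$w(\Omega_{j+1})\le(1-\eta)w(\Omega_j)$. Every $x\in E$ lies in some
$K\subset J$ with $|g_K-g_J|>\lambda$, and for this interval
$$Z_K\ge\tfrac12\exp\big(t\lambda-\tfrac12t^2\gamma^2\lambda^2\big)=4^n.$$
So $E\subset\Omega_n$, which proves (\ref{good}).

Summing over $J$, we obtain
$$w\{g^*>3\lambda\}\le\tfrac12 3^{-p}\,w\{g^*>\lambda\}
+w\{s(g)>\gamma\lambda\}.$$
Integration against $p\lambda^{p-1}d\lambda$ yields
$\|g^*\|_{L^p(w)}\lesssim\gamma^{-1}\|s(g)\|_{L^p(w)}$.
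\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
For $w\in A_p$, $\mu\in\mathscr V$ and Schwartz functions $f_k$,
$$\Big\|\sum_kT_{\mu_k}f_k\Big\|_{L^p(w)}\lesssim[w]_{A_p}^{1/2}
\sup_{\nu\in\mathscr V}
\Big\|\Big(\sum_k|T_{\nu_k}f_k|^2\Big)^{1/2}\Big\|_{L^p(w)}.$$
\end{lemma}

\begin{proof}
Only indices with $\mu_k\ne0$ are considered. Put $\ell_k=2^{-k-1}$ and
$L=\max_k\ell_k$. The function
$\widehat h(\xi)=(1-e^{-\pi i\xi})^2/(2\pi i\xi)$ has no zeros on
$\frac12\le|\xi|\le1$. We can therefore define bounded continuous
functions $u_k$ by
$\widehat{u_k}(\xi)=\mu_k(\xi)\widehat{f_k}(\xi)/\widehat h(\ell_k\xi)$,
and then
\begin{equation}\label{conv}
T_{\mu_k}f_k(x)=\int_0^1u_k(x-\ell_ky)h(y)\,dy.
\end{equation}

Let $y_k(z)$ be the fractional part of $z/\ell_k$, and set
$$g_\theta(x)=\sum_ku_k\big(x-\ell_ky_k(x-\theta)\big)\,
h\big(y_k(x-\theta)\big).$$
In the dyadic grid translated by $\theta$, the point
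$x-\ell_ky_k(x-\theta)$ is the left endpoint of the interval of length
$\ell_k$ containing $x$. Hence $g_\theta$ is a Haar series in that grid,
and $s(g_\theta)(x)=\Phi(x,x-\theta)$, where
$$\Phi(x,z)=\Big(\sum_k\big|u_k(x-\ell_ky_k(z))\big|^2\Big)^{1/2}.$$
As $\theta$ runs over $[0,L)$, each $y_k(x-\theta)$ is uniformly
distributed in $[0,1)$. So (\ref{conv}) says that
$$\sum_kT_{\mu_k}f_k=\frac1L\int_0^Lg_\theta\,d\theta.$$
Apply Jensen's inequality, Lemma \ref{haar} and Fubini's theorem. Since
$\Phi$ is $L$-periodic in $z$, we get
\begin{align*}
\Big\|\sum_kT_{\mu_k}f_k\Big\|_{L^p(w)}^p
&\lesssim[w]_{A_p}^{p/2}\int_\R\frac1L\int_0^L
\Phi(x,x-\theta)^p\,d\theta\;w(x)\,dx\\
&=[w]_{A_p}^{p/2}\,\frac1L\int_0^L\|\Phi(\cdot,z)\|_{L^p(w)}^p\,dz.
\end{align*}

For fixed $z$ we have $\Phi(\cdot,z)=(\sum_k|T_{\nu_k}f_k|^2)^{1/2}$ with
$$\nu_k(\xi)=\mu_k(\xi)\,\varphi_{y_k(z)}(\ell_k\xi),\qquad
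\varphi_y(\xi)=e^{-2\pi iy\xi}/\widehat h(\xi).$$
On $\frac12\le|\xi|\le1$, the functions $\varphi_y$ and $\varphi_y'$ are
bounded uniformly in $y\in[0,1]$. Also $|\mu_k|\le V(\mu_k)\le1$. Thus
$V(\nu_k)\le C$ with an absolute constant $C$, that is,
$\nu/C\in\mathscr V$.
\end{proof}

\section{Proof of Theorems \ref{lp} and \ref{mm}}
The lower bounds are contained in Theorem \ref{sharp}, proved in the next
section. In view of (\ref{pet}), it remains to establish (\ref{mainS}) and
(\ref{mainT}). Throughout, $f$ and $g_k$ are Schwartz functions.

\begin{proof}[Proof of Theorem \ref{lp}]
Let $\mu\in\mathscr V$. Lemmas \ref{key} and \ref{bv}, applied in
$L^{p'}(\sigma)$, give
$$\Big\|\sum_kT_{\overline{\mu_k}}\,g_k\Big\|_{L^{p'}(\sigma)}\lesssim
[\sigma]_{A_{p'}}^{1/2}\|H\|_{p',\sigma}
\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_{L^{p'}(\sigma)}.$$
Since $\|H\|_{p',\sigma}=\|H\|_{p,w}$, the dual inequality is
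\begin{equation}\label{gen}
\Big\|\Big(\sum_k|T_{\mu_k}f|^2\Big)^{1/2}\Big\|_{L^p(w)}\lesssim
[w]_{A_p}^{\frac1{2(p-1)}}\|H\|_{p,w}\|f\|_{L^p(w)}.
\end{equation}
Take $\mu_k=\frac14\chi_{\Delta_k}$ for $|k|\le n$ and let $n\to\infty$.
This proves (\ref{mainS}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mm}]
Assume $\|m\|_{\rm Mar}=1$. Apply Lemma \ref{key} with $f_k=f$ and
$\mu_k=m\chi_{\Delta_k}$ for $|k|\le n$, and estimate the supremum by
(\ref{gen}):
$$\Big\|\sum_{|k|\le n}T_{m\chi_{\Delta_k}}f\Big\|_{L^p(w)}\lesssim
[w]_{A_p}^{\frac12+\frac1{2(p-1)}}\|H\|_{p,w}\|f\|_{L^p(w)}.$$
The exponent equals $p'/2$. The sums converge pointwise to $T_mf$ because
$\widehat f\in L^1$, so Fatou's lemma gives (\ref{mainT}).
\end{proof}

\section{Proof of Theorem \ref{sharp}}
Fix $1<p\le2$; exponents above $2$ will be reached by duality. Let $N$ be
a large integer, and put
$$Q=N^{p-1},\qquad\varepsilon=(Q/N)^{1/2}\le1,\qquad
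m_N=\sum_{k=1}^N\chi_{\Delta_{2k}}.$$
We test on an approximate point mass, as in the unweighted examples of
\cite{B2,Ba}, against a power weight, as in \cite{Bu}. The additional
ingredient is a factor $v$ that is large where the kernels of the
operators $S_{\Delta_{2k}}$ add up. These kernels are
$$\kappa_k(x)=\frac{d_k(x)}{\pi x},\qquad
d_k(x)=\sin(4\pi4^kx)-\sin(2\pi4^kx).$$

\subsection{The weight}
Consider the Riesz product
$$\rho(x)=\prod_{k=1}^N\big(1-\varepsilon\sin(2\pi4^kx)\big)\ge0.$$
The integers $\sum_ke_k4^k$ with $e_k\in\{-1,0,1\}$ are distinct, and none
has the form $2\cdot4^j$. Hence, for $1\le k\le N$,
\begin{equation}\label{riesz}
\int_0^1\rho=1,\qquad\int_0^1\rho\,d_k=\frac\varepsilon2,\qquad
\int_0^1\rho^2=\Big(1+\frac{\varepsilon^2}2\Big)^N\le e^{Q/2}.
\end{equation}
Let $M$ be the Hardy-Littlewood maximal operator. Recall that
$\|M\|_{L^r\to L^r}\le Cr'$ for $r>1$.

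\begin{lemma}\label{v}
There is a weight $v\ge1$ such that $v\ge\rho$ on $[1,\infty)$,
$Mv\lesssim Qv$, and $\av{v}_{[-t,t]}\le4$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $r=1+1/Q$ and $\|G\|_*=\sup_{t>0}\av{|G|^r}_{[-t,t]}^{1/r}$. By
(\ref{riesz}) and H\"older's inequality, $\int_0^1\rho^r\le e^{1/2}<2$. So
$F=1+\rho\chi_{[1,\infty)}$ has $\|F\|_*\le2$.

An interval $I$ that meets $[-t,t]$ and is not contained in $[-2t,2t]$
lies in $[-2|I|,2|I|]$. Therefore
$MG\le M(G\chi_{[-2t,2t]})+4\|G\|_*$ on $[-t,t]$. As $r'\le2Q$, it follows
that $\|MG\|_*\le cQ\|G\|_*$ with an absolute constant $c$. Following
J. L. Rubio de Francia \cite{R}, set
$$v=\sum_{n\ge0}(2cQ)^{-n}M^nF.$$
Then $v\ge F$, $Mv\le2cQv$ and $\|v\|_*\le4$.
\end{proof}

Define $w(x)=|x|^{(1-1/N)(p-1)}v(x)$, so that
$\sigma(x)=|x|^{1/N-1}v(x)^{1-p'}$. We claim that
\begin{equation}\label{char}
[w]_{A_p}\lesssim N^{p-1},\qquad\text{and hence}\qquad
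[\sigma]_{A_{p'}}\lesssim N.
\end{equation}
If ${\rm dist}(I,0)\ge|I|$, then $|x|$ varies on $I$ by a factor of at
most $2$, and
$\av{w}_I\av{\sigma}_I^{p-1}\lesssim
\av{v}_I/\operatorname{ess\,inf}_Iv\lesssim Q$.
Otherwise $I\subset[-t,t]$ with $t=2|I|$. Then
$\av{w}_I\le16\,t^{(1-1/N)(p-1)}$ and, since $v\ge1$,
$\av{\sigma}_I\le4Nt^{1/N-1}$. This proves (\ref{char}).

\subsection{The test function}
Let $a=2^{-6N}$ and
$$f(x)=\frac{\chi_{[a^2,a]}(x)}{x\log(1/a)},\qquad\text{so that}\quad
\int f=1.$$
On $[a^2,2^N]$ we have $2^{-12}\le x^{1/N}\le2$. Moreover
$\int_{a^2}^{2^N}v(x)\,dx/x\lesssim N$, because each interval $[t/2,t]$
contributes at most $16$. It follows that
$\|f\|_{L^p(w)}\lesssim N^{-1/p'}$ and
$\int_1^{2^N}v^{p'}\sigma\lesssim N$. By H\"older's inequality, every
function $G$ satisfies
\begin{equation}\label{test}
\int_1^{2^N}|G|\,v\lesssim N^{1/p'}\|G\|_{L^p(w)}
\lesssim\frac{\|G\|_{L^p(w)}}{\|f\|_{L^p(w)}}.
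\end{equation}

For $k\le N$ we have
$|\kappa_k'|\le2\pi\int_{\Delta_{2k}}|\xi|\,d\xi\le6\pi16^N$, whence
$|S_{\Delta_{2k}}f-\kappa_k|\le6\pi4^{-N}$. Since
$\int_1^{2^N}v\le8\cdot2^N$,
$$\sum_{k=1}^N\int_1^{2^N}|S_{\Delta_{2k}}f-\kappa_k|\,v\le C.$$
Also, $\int_1^{2^N}\phi(x)\,dx/x\ge\frac N2\int_0^1\phi$ for every
$1$-periodic $\phi\ge0$. Using $v\ge\rho$ and (\ref{riesz}), we obtain
$$\int_1^{2^N}|T_{m_N}f|\,v\ge
\frac N{2\pi}\int_0^1\Big|\sum_{k=1}^Nd_k\Big|\rho-C\ge
\frac{N^2\varepsilon}{4\pi}-C.$$
Using instead $v\ge1$ and $\int_0^1|d_k|\ge\frac12\int_0^1d_k^2=\frac12$,
we obtain
$$N^{1/2}\int_1^{2^N}(Sf)\,v\ge
\sum_{k=1}^N\int_1^{2^N}|S_{\Delta_{2k}}f|\,v\ge\frac{N^2}{4\pi}-C.$$
As $N^2\varepsilon=N^{1+p/2}$, inequality (\ref{test}) now gives, for
large $N$,
\begin{equation}\label{low1}
\|S\|_{p,w}\gtrsim N^{3/2},\qquad
\|T_{m_N}\|_{p',\sigma}=\|T_{m_N}\|_{p,w}\gtrsim N^{1+p/2}.
\end{equation}
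Finally, $|T_{m_N}g|\le N^{1/2}Sg$ for every $g$, so
\begin{equation}\label{low2}
\|S\|_{p',\sigma}\gtrsim N^{(1+p)/2}.
\end{equation}

\subsection{The exponents}
Suppose that $\|T_m\|_{q,u}\le C_{q,m}[u]_{A_q}^\beta$ for all $u\in A_q$
and all Marcinkiewicz symbols $m$. Then the constant can be chosen
uniformly over the symbols $m_N$. This follows from the uniform
boundedness principle, applied to the maps
$$(b_k)\mapsto[u]_{A_q}^{-\beta}\,T_{\sum b_k\chi_{\Delta_k}},
\qquad u\in A_q,$$
each of which is bounded from $\ell^\infty$ to the operators on $L^q(u)$
by (\ref{mainT}).

Comparing (\ref{low1}) and (\ref{low2}) with (\ref{char}) as $N\to\infty$,
we conclude that for $1<p\le2$
\begin{align*}
\alpha_p&\ge\frac3{2(p-1)},&
\alpha_{p'}&\ge\frac{1+p}2=\frac1{2(p'-1)}+1,\\
\beta_p&\ge\frac{1+p/2}{p-1}=\frac{p'}2+\frac1{p-1},&
\beta_{p'}&\ge\frac p2+1.
\end{align*}
These are the upper bounds of Section 4 at $p$ and at $p'$. \qed

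\section{Concluding remarks}
\subsection{$A_\infty$ constants}
Let $[w]_{A_\infty}=\sup_Jw(J)^{-1}\int_JM(w\chi_J)$. In the proof of
Lemma \ref{haar}, the inequalities $|\Omega_{j+1}\cap K|\le|K|/2$ also give
$$\int_{\Omega_j\setminus\Omega_{j+1}}M(w\chi_J)\ge\tfrac12w(\Omega_j)
\ge\tfrac12w(\Omega_n)\qquad(0\le j<n).$$
Thus $w(\Omega_n)\le2n^{-1}[w]_{A_\infty}w(J)$, and $n$ may be taken
comparable to $[w]_{A_\infty}$. With no other change, the proof yields
$$\|S\|_{p,w}\lesssim[\sigma]_{A_\infty}^{1/2}\|H\|_{p,w},\qquad
\|T_m\|_{p,w}\lesssim\|m\|_{\rm Mar}
[w]_{A_\infty}^{1/2}[\sigma]_{A_\infty}^{1/2}\|H\|_{p,w}.$$

\subsection{On the conjectured exponents}
Conjectures 5.1 and 5.2 of \cite{L} predict that the lower bounds in
Theorems \ref{lp} and \ref{mm} are the true values. By Theorem
\ref{sharp}, the first fails for every $p>2$ and the second for every $p$;
for instance, $\alpha_3=5/4$ and $\beta_2=2$. The reason is visible in
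(\ref{char}). The power of $|x|$ and the factor $v$ are singular on
different intervals, so their $A_p$ constants do not multiply, while their
effects on the operators do.

For the Walsh analogues, the conjectured exponents are stated in
\cite{CCD}, in the case of multipliers when $\max(p,p')\ge5/2$. Our
results concern the Fourier setting only.

\begin{thebibliography}{99}

\bibitem{Ba}
O. Bakas, {\it Sharp asymptotic estimates for a class of Littlewood-Paley
operators}, arXiv:2004.11319.

\bibitem{BCD}
O. Bakas, V. Ciccone, F. Di Plinio, M. Fraccaroli, I. Parissis and
M. Vitturi, {\it Singular multipliers on multiscale Zygmund sets},
arXiv:2406.17521.

\bibitem{B1}
J. Bourgain, {\it Vector-valued singular integrals and the $H^1$-BMO
duality}, in: Probability theory and harmonic analysis, Dekker, New York,
1986, 1--19.

\bibitem{B2}
J. Bourgain, {\it On the behavior of the constant in the Littlewood-Paley
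inequality}, in: Geometric aspects of functional analysis (1987--88),
Lecture Notes in Math. 1376, Springer, 1989, 202--208.

\bibitem{Bu}
S. M. Buckley, {\it Estimates for operator norms on weighted spaces and
reverse Jensen inequalities}, Trans. Amer. Math. Soc. {\bf 340} (1993),
253--272.

\bibitem{CWW}
S.-Y. A. Chang, J. M. Wilson and T. H. Wolff, {\it Some weighted norm
inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv.
{\bf 60} (1985), 217--246.

\bibitem{CCD}
W. Chen, A. Culiuc, F. Di Plinio, M. Lacey and Y. Ou, {\it Endpoint sparse
bounds for Walsh-Fourier multipliers of Marcinkiewicz type},
arXiv:1805.06060.

\bibitem{HNVW}
T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, {\it Analysis in
Banach spaces, Vol. I: Martingales and Littlewood-Paley theory}, Springer,
2016.

\bibitem{K}
D. S. Kurtz, {\it Littlewood-Paley and multiplier theorems on weighted
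$L^p$ spaces}, Trans. Amer. Math. Soc. {\bf 259} (1980), 235--254.

\bibitem{L}
A. K. Lerner, {\it Quantitative weighted estimates for the
Littlewood-Paley square function and Marcinkiewicz multipliers}, Math.
Res. Lett. {\bf 26} (2019), 537--556.

\bibitem{LPR}
T. Luque, C. P\'erez and E. Rela, {\it Optimal exponents in weighted
estimates without examples}, Math. Res. Lett. {\bf 22} (2015), 183--201.

\bibitem{MZ}
J. Marcinkiewicz and A. Zygmund, {\it Quelques in\'egalit\'es pour les
op\'erations lin\'eaires}, Fund. Math. {\bf 32} (1939), 115--121.

\bibitem{P}
S. Petermichl, {\it The sharp bound for the Hilbert transform on weighted
Lebesgue spaces in terms of the classical $A_p$ characteristic}, Amer. J.
Math. {\bf 129} (2007), 1355--1375.

\bibitem{R}
J. L. Rubio de Francia, {\it Factorization theory and $A_p$ weights},
Amer. J. Math. {\bf 106} (1984), 533--547.

\bibitem{TW}
T. Tao and J. Wright, {\it Endpoint multiplier theorems of Marcinkiewicz
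type}, Rev. Mat. Iberoamericana {\bf 17} (2001), 521--558.

\bibitem{W}
M. Wilson, {\it Weighted Littlewood-Paley theory and exponential-square
integrability}, Lecture Notes in Math. 1924, Springer, 2008.

\end{thebibliography}

\end{document}
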